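\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[The spectrum of entire minimal graphs]{The spectrum of entire minimal graphs with a cylindrical tangent cone at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Suppose $M\subset\R^{n+1}$ is an entire minimal graph whose tangent cone at infinity is the cylinder over a strictly stable and strictly minimizing cone with an isolated singularity.
We prove that the Laplacian of $M$ has neither eigenvalues nor singular continuous spectrum, and that it is unitarily equivalent to the Laplacian of $\R^n$.
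This applies to the graphs of Bombieri, De Giorgi and Giusti.
As a corollary, for every $n\geq8$ there is a non-flat entire minimal graph which cannot be distinguished from a hyperplane by its spectrum.
This answers a question of Freitas and Salavessa.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $f:\R^n\to\R$ solves the minimal surface equation, and let $M$ be its graph with the induced metric $g$.
We write the points of $\R^{n+1}$ as $P=(x,y)\in\R^n\times\R$, and put $r=|x|$, $R=|P|$.
We always assume $f(0)=0$.
We denote by $A$ the second fundamental form of $M$, and by $H=-\Delta$ its self-adjoint Laplacian on $L^2(M)$.

If $n\leq7$, then $f$ is affine (see \cite{Sim68}).
Bombieri, De Giorgi and Giusti \cite{BDG} found non-affine solutions for $n\geq8$, and Simon \cite{S89} found many more.

The Laplacian of $\R^n$ has spectrum $[0,\infty)$ and no eigenvalues.
Following \cite{FS}, a manifold with these two properties is said to have \emph{trivial spectrum}.
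The first property is well understood for minimal submanifolds.
After a partial result in \cite{FS}, Lima, Mari, Montenegro and Vieira obtained the following theorem, which covers all entire minimal graphs.

\begin{thm}[see \cite{LMMV}]
A properly immersed minimal submanifold of Euclidean space with finite density at infinity has spectrum $[0,\infty)$.
\end{thm}

Much less is known about the second property.
Eigenvalues are usually excluded by means of a convex exhaustion function, which is obtained from the decay of the curvature, see \cite{EF}, \cite{DG}, \cite{IS}.
For minimal hypersurfaces, Freitas and Salavessa proved the following.

\begin{thm}[see \cite{FS}]\label{thm-FS}
Suppose the principal curvatures of a complete properly immersed minimal hypersurface are at most $1/R$ in absolute value, with strict inequality at some point. Then its Laplacian has no eigenvalues.
\end{thm}

They deduced that the catenoid has trivial spectrum, and left open the corresponding question for graphs (see Section 1 of \cite{FS}).

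\begin{prob}\label{prob}
Can the non-flat entire minimal graphs be distinguished from hyperplanes by their spectra, or is there one with trivial spectrum?
\end{prob}

Theorem \ref{thm-FS} does not help here.
The tangent cones at infinity of a non-flat entire minimal graph are cylinders $\bC\times\R$ which are singular along the vertical axis.
The curvature of $M$ concentrates near the singular set, and $R|A|$ is unbounded.

We work under the following assumption, whose terms are recalled in Section \ref{sec-2}.
\begin{description}
\item[(A)] As $\lambda\to\infty$, the rescaled subgraphs $\lambda^{-1}\{y<f(x)\}$ converge in $L^1_{\mathrm{loc}}$ to $E\times\R$, where $\bC=\partial E\subset\R^n$ is a non-flat cone which is smooth away from the origin, strictly stable and strictly minimizing.
\end{description}
Our main result is the following.

\begin{thm}\label{main-1}
Suppose $M$ satisfies \textup{(A)}. Then $H$ has no eigenvalues, and its spectrum is purely absolutely continuous, equals $[0,\infty)$ and has infinite multiplicity almost everywhere.
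Hence $H$ is unitarily equivalent to the Laplacian of $\R^n$.
\end{thm}

This solves Problem \ref{prob} in every dimension in which it arises.

\begin{cor}\label{main-2}
The Laplacian of the Bombieri--De Giorgi--Giusti graph over $\R^{2m}$, $m\geq4$, is unitarily equivalent to that of $\R^{2m}$.
For every $n\geq8$ there is a non-flat entire minimal graph over $\R^n$ whose Laplacian is unitarily equivalent to that of $\R^n$.
\end{cor}

The geometric input is the next theorem.
Here $\gamma>1$ is the slower decay rate of the positive homogeneous Jacobi fields on $\bC$, and $K=1+\gamma$.
For the Simons cone in $\R^8$ we have $K=3$.

\begin{thm}\label{main-3}
Suppose $M$ satisfies \textup{(A)}. Then, as $|x|\to\infty$,
\begin{align}\label{euler}
x\cdot Df-Kf=o\bigl(|x|\sqrt{1+|Df|^2}\bigr),
\end{align}
and the function $F=\frac12(|x|^2+Ky^2)$ on $M$ satisfies
\begin{align}\label{convex}
\nabla^2F=g+\gamma\,dy\otimes dy+o(1).
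\end{align}
In particular, $F$ is uniformly convex outside a compact set.
\end{thm}

\begin{rem}
Near the axis, $M$ looks like the product of a line with a leaf of the Hardt--Simon foliation \cite{HS}, whose size increases with $|y|$.
The content of (\ref{euler}) is that the logarithmic derivative of this size is asymptotic to $1/(K|y|)$.
With the coefficient $K$ in $F$, this cancels the contribution of the large curvature to $\nabla^2F$.
No rate of convergence to the cone and no integrability of $\bC$ is assumed.

The closest earlier results are the growth estimates of Simon \cite{S89}, and the asymptotics of the Bombieri--De Giorgi--Giusti graph in $\R^9$ due to del Pino, Kowalczyk and Wei \cite{DKW}.
See also \cite{W} for the uniqueness of this graph.
The uniqueness of the tangent cylinder, which is part of (A), is the subject of Theorem 2 in \cite{S89}.
\end{rem}

\begin{rem}
Several of our tools come from earlier work.
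The blow-downs of $M$ are identified by the Liouville theorem of Edelen and Sz\'ekelyhidi \cite{ES}.
Barriers obtained by homogeneous extension from a leaf appear in \cite{Sz}, \cite{ES}, and Jacobi fields on cylinders are treated as weighted harmonic functions in \cite{S21}, \cite{ES}.
Proposition \ref{profile} uses a blow-down and three circles argument of the kind employed for harmonic functions in \cite{D}, \cite{X}, \cite{Hu}.
To pass from a convex function to the spectrum, we use the method of Froese and Herbst \cite{FH} (compare \cite{IS}) and Mourre's theory \cite{Mo}.
\end{rem}

Entire minimal graphs which do not satisfy (A) are not treated here, except for products with Euclidean factors; see Section \ref{sec-6}.

\section{Preliminaries and notations}\label{sec-2}

From now on we assume (A).
The letters $c,C$ denote positive constants depending on $M$, unless another dependence is indicated.

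Let $e=(0,1)$, let $\nu$ be the upward unit normal, and let
$$v=\nu\cdot e=(1+|Df|^2)^{-1/2}.$$
Our sign convention is $D_Y\nu=-A(Y)$.
Let $L=\Delta+|A|^2$ be the Jacobi operator. We have
\begin{align}\label{basic}
\begin{gathered}
\nabla^2y=vA,\qquad \Delta y=0,\qquad |\nabla y|^2=1-v^2,\qquad Lv=0,\\
\nabla v=-A(\nabla y),\qquad \nabla_{\nabla y}A=-\nabla^2v-vA^2,
\end{gathered}
\end{align}
where the last identity follows from the previous one and the Codazzi equation.
We denote by $Z$ the tangential part of $(x,0)$, and put
$$\sigma=(x,0)\cdot\nu,\qquad G=x\cdot Df=-\sigma/v,\qquad q=\nabla y\cdot\nabla\log v.$$

The link $\Sigma$ of $\bC$ is connected, by Frankel's theorem.
Let $\phi>0$ be the first eigenfunction of $-\Delta_\Sigma-|A_\Sigma|^2$, with eigenvalue $-\mu$.
Strict stability means $\mu<(n-3)^2/4$.
Let $\gamma$ be the smaller root of $\gamma(n-3-\gamma)=\mu$, so that $r^{-\gamma}\phi$ is a Jacobi field on $\bC$.
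Since $\mu\geq n-2$ by \cite{Sim68}, we have $\gamma>1$.
We put $N=n-1-2\gamma>2$, and fix
$$0<\delta<\min\{1,(N-2)/2\},\qquad \beta=\gamma+\delta.$$

By \cite{HS}, there are smooth minimizing hypersurfaces $S_1\subset E$ and $S_{-1}\subset\R^n\setminus\overline E$ at distance $1$ from the origin, which meet each ray of their side of $\bC$ exactly once and transversally.
Put $S_t=|t|S_{\mathrm{sgn}\,t}$ for $t\neq0$, and $S_0=\bC\setminus\{0\}$.
Each $S_t$ is connected and carries a positive Jacobi field $\varphi_t$, given by $\varphi_t=|x\cdot\nu|$ for $t\neq0$ and $\varphi_0=r^{-\gamma}\phi$.
Strict minimality means that, outside a compact set, $S_{\pm1}$ is the normal graph over $\bC$ of a function $a_\pm r^{-\gamma}\phi+O(r^{-\gamma-\alpha})$, with $a_\pm\neq0$ and $\alpha>0$.
Then
\begin{align}\label{leaf}
\varphi_{\pm1}=c_\pm r^{-\gamma}\phi\,\bigl(1+O(r^{-\alpha})\bigr),\qquad c_\pm>0,
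\end{align}
and these expansions can be differentiated (see Section 2 of \cite{ES}).

\begin{thm}[see Theorem 1.1 and Remark 1.2 in \cite{ES}]\label{thm-ES}
Suppose a nonzero stationary integral $n$-varifold in $\R^{n+1}$ lies on one side of $\bC\times\R$, and its density at infinity is less than twice the density of $\bC$. Then it is $S_t\times\R$ with multiplicity one, for some $t$.
\end{thm}

Let $\rho(y)$ be the distance in $\R^n$ from the origin to the level set $\{f=y\}$.
Thus $r\geq\rho(y)$ on $M$, and $\rho(y)\to\infty$ as $|y|\to\infty$.

\begin{lem}\label{limits}
Suppose $y_i\in\R$, $s_i\to\infty$, and $\rho(y_i)/s_i$ is bounded.
Then a subsequence of $M_i=s_i^{-1}(M-y_ie)$ converges to some $\overline{S_t}\times\R$ in the local Hausdorff sense, and smoothly with multiplicity one on compact subsets of $S_t\times\R$.
Moreover $|t|=\lim\rho(y_i)/s_i$ and $ty_i\geq0$.
\end{lem}

\begin{proof}
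We may assume $y_i\geq0$.
The subgraph $U_i$ of $M_i$ has minimizing boundary and is contained in $s_i^{-1}\{y<f\}$.
Hence a subsequence converges to a set $U_\infty\subset E\times\R$ with minimizing boundary.
This boundary is nonempty, because all $M_i$ meet a fixed ball.
By the monotonicity formula, its area ratios are at most the density of $\bC$.
Theorem \ref{thm-ES} gives $\partial U_\infty=\overline{S_t}\times\R$ with $t\geq0$, and Allard's theorem gives the smooth convergence.
The limit is transversal to $\{y=0\}$, so the slices $M_i\cap\{y=0\}$ converge to $\overline{S_t}$. Hence $\rho(y_i)/s_i\to t$.
\end{proof}

If $P_i=(x_i,y_i)$ diverges in $M$, then $r_i=|x_i|\to\infty$, and Lemma \ref{limits} applies with $s_i=r_i$.
We call the limit a \emph{blow-down at $P_i$}.
Using such blow-downs and the Harnack and Schauder estimates for $Lv=0$, we find $r_0$ such that
\begin{align}\label{scale}
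|\nabla^jA|\leq C_jr^{-1-j},\qquad |\nabla^jv|\leq C_j\,v\,r^{-j}\qquad\text{on }\{r\geq r_0\}.
\end{align}
Also $v\to0$ at infinity.

For $s\geq\rho(y)$ we put
$$m(y,s)=\max\{v(x,y)\mid (x,y)\in M,\ |x|=s\}.$$
The leaves are connected and unbounded. Hence, after enlarging $r_0$, every point with $r=s\geq r_0$ can be joined inside its level set to $\{r=2s\}$ by a curve of length at most $Cs$ on which $r\geq s/C$.
By (\ref{scale}) and iteration, there is $p_0>0$ such that
\begin{align}\label{chain}
v(x,y)\leq C(s/r)^{p_0}m(y,s)\qquad\text{for }(x,y)\in M,\ s\geq r\geq r_0.
\end{align}

For $y\neq0$ we define
$$\Gamma(y)=\frac{\rho(y)}{m(y,\rho(y))}\geq\rho(y).$$
On $(0,\infty)$, $\rho$ is the inverse of the continuous and strictly increasing function $s\mapsto\max_{|x|\leq s}f$.
At a point of $\{f=y\}$ nearest to the origin, $Df$ points radially outwards.
Hence, for large $y$, the upper right derivative of $\rho$ satisfies
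\begin{align}\label{dini}
D^+\rho(y)\leq2\,m(y,\rho(y))=2\rho(y)/\Gamma(y).
\end{align}

Finally we recall Mourre's theorem, in the version with Besov spaces.

\begin{thm}[see \cite{Mo}, \cite{JP} and Chapter 7 of \cite{ABG}]\label{thm-M}
Let $H\geq0$ and $\mathbf A$ be self-adjoint operators.
Suppose the group $e^{is\mathbf A}$ preserves the form domain of $H$, and $i[H,\mathbf A]$ and $[[H,\mathbf A],\mathbf A]$ are bounded forms on that domain.
Suppose $H$ has no positive eigenvalues, and for each compact interval $I\subset(0,\infty)$ there are $c_I>0$ and a compact operator $\mathcal K_I$ with
$$1_I(H)\,i[H,\mathbf A]\,1_I(H)\geq c_I1_I(H)+\mathcal K_I.$$
Then for $\lambda\in I$, $\epsilon>0$ and $\psi$ in the domain of $\mathbf A$,
\begin{align}\label{LAP}
|\langle\psi,(H-\lambda-i\epsilon)^{-1}\psi\rangle|\leq C_I\|\psi\|\bigl(\|\psi\|+\|\mathbf A\psi\|\bigr).
\end{align}
In particular, $H$ is purely absolutely continuous on $(0,\infty)$.
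\end{thm}

The right-hand side of (\ref{LAP}) dominates the square of the norm of $\psi$ in the interpolation space of index $(1/2,1)$, which is the norm used in \cite{JP} and \cite{ABG}.

\section{Jacobi fields on the cylindrical limit spaces}\label{sec-3}

Let $L_t$ be the Jacobi operator of $S_t$, and let
$$\cL_t=\varphi_t^{-1}L_t\varphi_t=\Delta_{S_t}+2\nabla\log\varphi_t\cdot\nabla.$$
On radial functions $\cL_0=\partial_r^2+(N-1)r^{-1}\partial_r$. Hence
\begin{align}\label{radial}
\cL_0r^{-\delta}=-\delta(N-2-\delta)r^{-\delta-2}<0.
\end{align}

\begin{lem}\label{barriers}
There are smooth positive functions $\Psi$ and $\Xi$ on $\R^n\setminus\{0\}$, homogeneous of degrees $-\beta$ and $-\delta$, such that on every $S_t$
$$L_t\Psi\leq-cr^{-\beta-2},\qquad\cL_t\Xi\leq-cr^{-\delta-2}.$$
\end{lem}

\begin{proof}
Extend $\phi$ to a positive function of degree zero on a conical neighborhood of $S_0$.
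In this neighborhood take $\Psi=r^{-\beta}\phi$ and $\Xi=r^{-\delta}$.
By (\ref{radial}) and (\ref{leaf}), the required inequalities hold on $S_0$, and on $S_{\pm1}$ outside a compact set.

Fix $t=\pm1$, and let $\zeta$ be either $\Psi/\varphi_t$ or $\Xi$, extended to a smooth positive function on $S_t$.
Then $\cL_t\zeta<0$ outside a compact set, and $\zeta\to0$ at infinity by (\ref{leaf}).
Choose $a>0$ such that $\cL_t\zeta<0$ on $\{\zeta\leq2a\}$.
Let $\chi$ be smooth and concave, with $\chi(s)=s$ for $s\leq a$, $\chi'>0$ on $[0,2a)$, and $\chi'=0$ on $[2a,\infty)$.
Then $\cL_t\chi(\zeta)\leq0$, with strict inequality on $\{\zeta<2a\}$.

By solving a Dirichlet problem on a large domain and cutting off, we find $\zeta_1\in C_c^\infty(S_t)$ with $\cL_t\zeta_1<0$ on the compact set $\{\zeta\geq2a\}$.
For small $\epsilon>0$, the function $\chi(\zeta)+\epsilon\zeta_1$ is positive, is a strict supersolution on all of $S_t$, and equals $\zeta$ outside a compact set.

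This defines $\Psi$ and $\Xi$ on $S_{\pm1}$, and we extend them by homogeneity.
Near $S_0$ they keep their original form, so they are smooth.
\end{proof}

\begin{prop}\label{liouville}
Let $w$ be a positive Jacobi field on $S_t\times\R$.
\begin{description}
\item[(1)] If $t\neq0$, then $w$ is a constant multiple of $\varphi_t$.
\item[(2)] Suppose $t=0$, and $r^\beta w$ is bounded near every point of the axis $\{x=0\}$ other than the origin. Then $w=\varphi_0(a+bR^{1-N})$ with constants $a,b\geq0$. If $r^\beta w$ is also bounded near the origin, then $b=0$.
\end{description}
\end{prop}

\begin{proof}
The function $h=w/\varphi_t$ is harmonic on $S_t\times\R$ with respect to the measure $\varphi_t^2\,d\mathrm{vol}$.
The weighted space $\overline{S_0}$ is a cone over a closed connected manifold, with radial measure $r^{N-1}dr$.
By (\ref{leaf}), the only end of $S_{\pm1}$ is bi-Lipschitz to the end of this cone, with comparable measures.
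Such spaces satisfy volume doubling and the scale-invariant Poincar\'e inequality (see \cite{GS}), and so do their products with $\R$.
Therefore nonnegative weak solutions satisfy the scale-invariant Harnack inequality (see \cite{St}).
This proves (1).

In case (2), interior estimates give $h+r|\nabla h|\leq Cr^{-\delta}$ near each point of the axis other than the origin.
Since $2\delta<N-2$, the function $h$ has locally finite weighted energy there, and the error made by cutting off at $r\sim\epsilon$ tends to zero with $\epsilon$.
So $h$ is a weak solution on $\overline{S_0}\times\R$ minus the origin.
Its weighted mean $\bar h(s)$ over $\{R=s\}$ satisfies $(s^N\bar h')'=0$. Hence $\bar h=a+bR^{1-N}$ with $a,b\geq0$.

The spheres $\{R=s\}$ are connected, so the Harnack inequality gives $h\geq c\bar h$, with $c\in(0,1)$ independent of $h$.
We apply this to the nonnegative solution $h-c\bar h$ and iterate.
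This gives $h\geq(1-(1-c)^j)\bar h$ for every $j$.
Thus $h\geq\bar h$, and so $h=\bar h$.
The last assertion follows from $\delta<N-1$.
\end{proof}

\section{The vertical Jacobi field of the graph}\label{sec-4}

We regard $\Psi(x)$ and $\Xi(x)$ as functions on $M$.
By Lemmas \ref{limits} and \ref{barriers}, after enlarging $r_0$ we have $L\Psi\leq-cr^{-\beta-2}$ on $\{r\geq r_0\}$.

Given $y_0$ with $|y_0|$ large, $0<\ell\leq|y_0|/2$ and $\eta\in(0,1)$, we put
$$d=\ell-\frac{(y-y_0)^2}{\ell},\qquad \Omega=\{P\in M\mid r<\eta d\}.$$
The closure of $\Omega$ is compact. On it we have $|y-y_0|<\ell$, $r\geq r_0$ and $d>0$.
Since $\Delta y=0$, we also have $|\nabla d|\leq2$ and $|\Delta d|\leq2/d$ there.

\begin{lem}\label{carleson}
If $|y_0|$ is large and $0<\ell\leq|y_0|/2$, then at every point of $M$ with $y=y_0$ and $r\leq\ell$,
$$v\leq C(\ell/r)^\beta\,\overline m,\qquad\overline m=\sup\{v(P)\mid P\in M,\ r(P)=\ell,\ |y(P)-y_0|\leq\ell\}.$$
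\end{lem}

\begin{proof}
On $\Omega$ we have $L(d^{-p_0}\Psi)\leq(-c+C\eta)d^{-p_0}r^{-\beta-2}$.
Fix $\eta$ so small that this is negative.
On $\partial\Omega$ we have $r=\eta d\leq\ell$, so (\ref{chain}) gives $v\leq C\overline m\,\ell^{p_0+\beta}d^{-p_0}\Psi$ there.
The quotient $v/(d^{-p_0}\Psi)$ has no interior maximum, so the same inequality holds in $\Omega$.
At $y=y_0$ this is the assertion for $r<\eta\ell$.
For $\eta\ell\leq r\leq\ell$ we use (\ref{chain}).
\end{proof}

\begin{prop}\label{profile}
Let $S_t\times\R$ be a blow-down at a divergent sequence $P_i$.
Then a subsequence of $v/v(P_i)$ converges smoothly on compact sets to a positive multiple of $\varphi_t$.
Moreover,
\begin{align}\label{decay}
\sup\{v\mid s\leq r\leq2s,\ |y|\leq s\}=s^{-\gamma+o(1)}\qquad\text{as }s\to\infty.
\end{align}
\end{prop}

\begin{proof}
By (\ref{scale}), a subsequence converges to a positive Jacobi field $w$.
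If $t\neq0$, Proposition \ref{liouville} (1) applies.
If $t=0$ and $|y_i|/r_i\to\infty$, then Lemma \ref{carleson} with $\ell=r_i$ shows that $r^\beta w$ is bounded near every point of the axis. So Proposition \ref{liouville} (2) applies with $b=0$.

If $|y_i|/r_i$ is bounded, the blow-down is a vertical translate of a limit of $s_i^{-1}M$.
Put $m(s)=m(0,s)$.
By Lemma \ref{carleson} and Proposition \ref{liouville} (2), every limit of $v/m(s_i)$ on $s_i^{-1}M$, with $s_i\to\infty$, has the form $\varphi_0(a+bR^{1-N})$.
We have to show $b=0$.

Let $\tau=2^{1-N}$ and $\vartheta_j=2^\gamma m(2^{j+1})/m(2^j)$.
Along a sequence of indices $j$ which produces a limit with coefficients $a,b$, we have
$$\vartheta_j\to\frac{a+b\tau}{a+b},\qquad\vartheta_{j+1}\to\frac{a+b\tau^2}{a+b\tau}.$$
Therefore the distance from $\vartheta_j$ to $[\tau,1]$ tends to zero, and
$$\vartheta_{j+1}-\vartheta_j=\frac{(1-\vartheta_j)(\vartheta_j-\tau)}{\vartheta_j}+o(1).$$
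For large $j$, the sequence cannot cross a given level in $(\tau,1)$ downwards, and it cannot stay in a compact subinterval of $(\tau,1)$.
Hence $\vartheta_j\to\tau$ or $\vartheta_j\to1$.

Suppose $\vartheta_j\to\tau$. Then $m(s)=s^{-\gamma+1-N+o(1)}$.
We apply Lemma \ref{carleson} with $y_0=y$ and $\ell=y/2$; note that $\rho(y)=o(y)$ by (A).
The convergence of the rescalings gives $\overline m\leq Cm(y)$, and so
$$m(y,\rho(y))\leq Cy^\beta m(y)\leq y^{\delta+1-N+o(1)}.$$
Since $\delta+1-N<-1$, (\ref{dini}) shows that $\rho$ is bounded as $y\to+\infty$. This is a contradiction.

Thus $\vartheta_j\to1$.
This gives (\ref{decay}), and $b=0$ for limits along dyadic scales.
Every other limit is a rescaling of one of these.
\end{proof}

Let $\cL=v^{-1}Lv=\Delta+2\nabla\log v\cdot\nabla$.
We collect four consequences of Proposition \ref{profile}.
\begin{description}
\item[(a)] $rq\to0$ at infinity.
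\item[(b)] $\cL\Xi\leq-cr^{-\delta-2}$ on $\{r\geq r_0\}$, after enlarging $r_0$.
\item[(c)] $v\leq C\rho(y)/\Gamma(y)$ on $M$, when $|y|$ is large.
\item[(d)] For each fixed $\Lambda$, we have $G/\Gamma(y)\to1$ and $r|\nabla\log G|\to0$ as $y\to+\infty$, uniformly on $\{r\leq\Lambda\rho(y)\}$.
\end{description}
Here (a) holds because $\varphi_t$ does not depend on $y$, and (b) follows from Lemma \ref{barriers}.

For (c), note that $m(y,2s)/m(y,s)\to2^{-\gamma}$ as $s\to\infty$ and $s/\rho(y)\to\infty$.
So there is $\Lambda_0$ such that $m(y,2s)\leq m(y,s)$ when $|y|$ is large and $s\geq\Lambda_0\rho(y)$.
For $s\leq2\Lambda_0\rho(y)$, the convergence to $S_{\pm1}\times\R$ gives $m(y,s)\leq Cm(y,\rho(y))$.

For (d), rescale by $\rho(y)$.
The limiting subgraph lies in $E\times\R$, so $-\sigma/\rho(y)$ converges smoothly to $\varphi_1$.
So does $v/m(y,\rho(y))$, because $\varphi_1=1$ at the points of $S_1$ nearest to the origin.

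The next lemma improves (a) near the axis, where $r$ may be much smaller than $\ell$.

\begin{lem}\label{key}
Let $c_0>0$. Suppose $y_0$ is large, $0<\ell\leq y_0/2$, and $\Gamma\geq c_0\ell$ on $[y_0-\ell,y_0+\ell]$.
Then at every point of $M$ with $y=y_0$,
$$|q|\leq\frac{C}{\ell}\Bigl(\varepsilon(y_0)+\Bigl(\frac{\rho(y_0)}{r}\Bigr)^{\delta}\Bigr),$$
where $C$ depends only on $M$ and $c_0$, and $\varepsilon(y_0)=\sup_{\{y\geq y_0/2\}}r|q|$ tends to zero as $y_0\to\infty$.
\end{lem}

\begin{proof}
By the Gauss equation $\mathrm{Ric}=-A^2$, Bochner's formula and (\ref{basic}),
$$L(\nabla y\cdot\nabla v)=2v\langle A,\nabla^2v\rangle+2A(\nabla v,\nabla v)-2v\langle A,\nabla_{\nabla y}A\rangle.$$
By (\ref{basic}) and (\ref{scale}), every term on the right is $O(v^2r^{-3})$. Hence $|\cL q|\leq Cvr^{-3}$.
By (\ref{dini}) and the hypothesis, $\rho(y)\leq C\rho(y_0)$ for $|y-y_0|\leq\ell$.
Using (c) and $\rho(y)\leq r$, we obtain on $\Omega$
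\begin{align}\label{source}
|\cL q|\leq C\ell^{-1}\rho(y)r^{-3}\leq C\ell^{-1}\rho(y_0)^\delta r^{-\delta-2}.
\end{align}

Let $\Theta$ be a positive multiple of $1/\Xi$ with $\Theta\leq r^\delta$.
By (b), $\cL\Theta\geq cr^{\delta-2}$.
Put
$$\omega=\frac1d\Bigl(2-\frac{\Theta}{(\eta d)^\delta}\Bigr).$$
Then $1/d\leq\omega\leq2/d$ on $\overline\Omega$.
Since $|\nabla\log v|\leq C/r$, we have
$$\cL\omega\leq\frac{1}{dr^2}\Bigl(-c\Bigl(\frac{r}{\eta d}\Bigr)^\delta+C\,\frac rd\Bigr)\qquad\text{on }\Omega,$$
with constants independent of $\eta$.
As $r/d\leq\eta\,(r/\eta d)^\delta$ on $\Omega$, we can fix $\eta$ so that $\cL\omega\leq0$.

On $\partial\Omega$ we have $|q|\leq\varepsilon(y_0)/r\leq\eta^{-1}\varepsilon(y_0)\omega$.
The maximum principle, (b) and (\ref{source}) now give
$$|q|\leq\eta^{-1}\varepsilon(y_0)\,\omega+C\ell^{-1}\rho(y_0)^\delta\,\Xi\qquad\text{on }\Omega.$$
At $y=y_0$ this is the assertion for $r<\eta\ell$.
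For $r\geq\eta\ell$ it follows from the definition of $\varepsilon(y_0)$.
\end{proof}

\begin{prop}\label{speed}
We have $\Gamma(y)/|y|\to K$ as $|y|\to\infty$.
\end{prop}

\begin{proof}
Replacing $f$ by $-f$ if necessary, we only need to consider $y\to+\infty$.

For a tangent vector $Y$ we have $Y\sigma=-v\,Yy-A(Y,Z)$.
Taking $Y=\nabla y$ and using (\ref{basic}), we get
\begin{align}\label{Gy}
\nabla y\cdot\nabla G=|\nabla y|^2-Z\log v-Gq.
\end{align}

Fix a unit vector $\theta\in E$, and let $\Lambda\theta\in S_1$.
We consider the curve $s\mapsto(s\theta,f(s\theta))$ in $M$.
Every blow-down along it contains $(\theta,0)$, and so it is $S_{1/\Lambda}\times\R$.
Thus along the curve $y\to+\infty$ and $r/\rho(y)\to\Lambda$.
By (d), $G/\Gamma\to1$ and $Z\log G\to0$.
In particular $s\,dy/ds=G>0$ for large $s$, and we can take $y$ as parameter.

By Proposition \ref{profile}, $Z\log v$ tends to $-\gamma_\theta$, where $-\gamma_\theta$ is the value of $x\cdot\nabla\log\varphi_1$ at $\Lambda\theta$.
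As $\theta$ approaches $\bC$, we have $\Lambda\to\infty$, and $\gamma_\theta\to\gamma$ by (\ref{leaf}).
The velocity of the curve, multiplied by $s$, is $(x,G)=Z+G\nabla y$.
Hence (\ref{Gy}) gives
$$\frac{dG}{dy}=Z\log G+\nabla y\cdot\nabla G=1+\gamma_\theta-Gq+o(1).$$
Combining this with Lemma \ref{key}, we obtain the following.
Given $c_0,\epsilon>0$, we can choose $\theta$ such that
\begin{align}\label{ODE}
\Bigl|\frac{dG}{dy}-K\Bigr|\leq\epsilon\Bigl(1+\frac G\ell\Bigr)
\end{align}
holds at every sufficiently large height $y$, for every $\ell\leq y/2$ with $\Gamma\geq c_0\ell$ on $[y-\ell,y+\ell]$.

We claim that $\liminf\Gamma(y)/y>0$.
Suppose not, and start from a large height $y$ at which $\Gamma(y)/y$ is small.
If there is $y'$ with $|y'-y|\leq2\Gamma(y)$ and $\Gamma(y')<\frac34\Gamma(y)$, we replace $y$ by $y'$ and repeat.
The total displacement is at most $8$ times the initial value of $\Gamma$, and the process stops because $\Gamma\geq\rho\geq1$.
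In this way we find $y_i\to\infty$ such that $\ell_i=\Gamma(y_i)=o(y_i)$ and
\begin{align}\label{pick}
\Gamma\geq\tfrac34\ell_i\qquad\text{on }[y_i-2\ell_i,y_i+2\ell_i].
\end{align}
Choose $\theta$ for $c_0=3/4$ and $\epsilon=1/3$.
Since $K>2$, (\ref{ODE}) with $\ell=\ell_i$ shows that, for large $i$, $dG/dy\geq1$ at all points of $[y_i-\ell_i,y_i]$ where $G\leq2\ell_i$.
We have $G(y_i)=(1+o(1))\ell_i$. Integrating downwards from $y_i$, we get
$$G(y_i-\ell_i/2)\leq(\tfrac12+o(1))\ell_i.$$
This contradicts (\ref{pick}) and $G/\Gamma\to1$, and the claim follows.

By the claim, there is $c_0>0$ such that $\ell=y/2$ is admissible in (\ref{ODE}) for all large $y$.
So, given $\epsilon\in(0,1/2)$, for a suitable $\theta$ the function $k=G/y$ eventually satisfies
$$\Bigl|y\frac{dk}{dy}-(K-k)\Bigr|\leq\epsilon(1+2k).$$
It follows that
$$\frac{K-\epsilon}{1+2\epsilon}\leq\liminf k\leq\limsup k\leq\frac{K+\epsilon}{1-2\epsilon}.$$
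The same bounds hold for $\Gamma(y)/y$, which does not depend on $\theta$. We let $\epsilon\to0$.
\end{proof}

By Proposition \ref{speed}, (c), and Lemma \ref{key} with $\ell=|y|/2$ (applied to $f$ and to $-f$), together with (\ref{scale}), we have outside a compact set
\begin{align}\label{final}
|y|\,v\leq C(1+\rho(y)),\qquad Rv\leq Cr,\qquad|q|\leq C/R.
\end{align}

\section{Proof of main theorems}\label{sec-5}

We put
$$X=\nabla F=Z+Ky\nabla y,\qquad B=\nabla^2F,\qquad\varpi=(x,Ky)\cdot\nu=\sigma+Kyv.$$
Since $M$ is minimal,
\begin{align}\label{hess}
B=g+\gamma\,dy\otimes dy+\varpi A,\qquad\dv X=n+\gamma-\gamma v^2.
\end{align}

\begin{proof}[Proof of Theorem \ref{main-3}]
We have $\varpi=v(Ky-G)$, so (\ref{euler}) says that $\varpi=o(r)$.
By (\ref{hess}) and (\ref{scale}), this implies (\ref{convex}).

Let $P_i$ be a divergent sequence with blow-down $S_t\times\R$.
If $t=0$, then $\sigma=o(r)$ and $\rho(y)=o(r)$ at $P_i$, so $\varpi=o(r)$ by (\ref{final}).
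If $t\neq0$, we may assume $t>0$.
Then $y_i\to+\infty$ and $r_i/\rho(y_i)$ is bounded.
By (d) and Proposition \ref{speed}, $Ky/G\to1$ at $P_i$.
Hence $\varpi=\sigma(1-Ky/G)=o(r)$.
\end{proof}

Let $\cA=X+\frac12\dv X$, which is skew-symmetric.
Integration by parts gives, for real $w\in C_c^\infty(M)$,
\begin{align}\label{rellich}
-\int\Delta w\,\cA w=\int B(\nabla w,\nabla w)+\frac12\int w\,\nabla w\cdot\nabla\dv X.
\end{align}
By (\ref{hess}) and (\ref{scale}), $\dv X$ is bounded and $\nabla\dv X\to0$ at infinity.

\begin{prop}\label{no-eigen}
Suppose $\lambda>0$, and $u\in L^2(M)$ satisfies $\Delta u+\lambda u=0$ outside a compact set. Then $u=0$ outside a compact set.
\end{prop}

\begin{proof}
We may assume $u$ is real. In this proof, constants may also depend on $\lambda$.
Put $\varrho=\sqrt{2F}$ and $\kappa=|\nabla\varrho|^2=|X|^2/\varrho^2$. Then $X\varrho=\kappa\varrho$.
Since $X=(x,Ky)-\varpi\nu$, Theorem \ref{main-3} gives
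$$|X|^2=r^2+K^2y^2+o(R^2),\qquad B(X,X)=r^2+K^3y^2+o(R^2).$$
By the Cauchy--Schwarz inequality, $(r^2+K^2y^2)^2\leq(r^2+Ky^2)(r^2+K^3y^2)$.
Hence near infinity
\begin{align}\label{kappa}
\tfrac12\leq\kappa\leq K,\qquad -o(1)\leq X\kappa=2\varrho^{-2}B(X,X)-2\kappa^2\leq C.
\end{align}

For $\tau\geq0$, $T\geq1$ and a small $\epsilon_0>0$, consider the weight
$$\Phi(\varrho)=\tau\varrho+\frac{\epsilon_0\varrho}{1+\varrho/T}.$$
It satisfies $\Phi'>0$, $|\varrho\Phi''|\leq2\epsilon_0$ and $|\varrho^2\Phi'''|\leq6\epsilon_0$.
Put $p=\Phi'/\varrho$ and $V=\lambda+\kappa\Phi'^2$. Note that $\Phi'\leq CV$.
By (\ref{kappa}),
\begin{align}\label{errors}
\begin{gathered}
XV=\Phi'^2X\kappa+2\kappa^2\varrho\,\Phi'\Phi''\geq-(C\epsilon_0+o(1))V,\\
|X^2p|\leq C(\Phi'+\epsilon_0)/\varrho=o(1)V,
\end{gathered}
\end{align}
as $\varrho\to\infty$, uniformly in $\tau$ and $T$.

Let $z\in C_c^\infty(\{\varrho>s_0\})$ be real, and put $w=e^\Phi z$. Since $\nabla\Phi=pX$,
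$$\mathcal E:=e^\Phi(\Delta+\lambda)z=\Delta w+Vw-2p\,\cA w-(Xp)w.$$
We multiply by $\cA w$ and by $w$, and use (\ref{rellich}) and $\int hw\,\cA w=-\frac12\int(Xh)w^2$. This gives
\begin{align*}
-\int\mathcal E\,\cA w&=\int B(\nabla w,\nabla w)+2\int p(\cA w)^2\\
&\qquad+\frac12\int(XV-X^2p)w^2+\frac12\int w\,\nabla w\cdot\nabla\dv X,\\
-\int\mathcal Ew&=\int|\nabla w|^2-\int Vw^2.
\end{align*}
Let $\mathcal I=\int(|\nabla w|^2+Vw^2)$.
By (\ref{convex}) and (\ref{errors}), we can fix $\epsilon_0$ and $s_0$, independently of $\tau$ and $T$, so that the first identity implies
$$\int|\nabla w|^2\leq\frac14\mathcal I+\int|\mathcal E|\,|\cA w|.$$
The second identity says $\mathcal I=2\int|\nabla w|^2+\int\mathcal Ew$.
Since $|\cA w|\leq C(\varrho|\nabla w|+|w|)$, we get $\mathcal I\leq C\|\varrho\mathcal E\|\,\mathcal I^{1/2}$. Therefore
\begin{align}\label{carleman}
\int e^{2\Phi}z^2\leq C\int e^{2\Phi}\varrho^2|\Delta z+\lambda z|^2,
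\end{align}
with $C$ independent of $\tau$ and $T$.

Enlarge $s_0$ so that the equation for $u$ holds on $\{\varrho>s_0\}$.
Suppose $e^{\tau\varrho}u\in L^2$, which is true for $\tau=0$.
By the Caccioppoli inequality, $e^{\tau\varrho}\nabla u$ is square integrable near infinity.
We apply (\ref{carleman}) to $z=\chi_0(\varrho)\chi(\varrho/s)u$.
Here $\chi_0=0$ on $[0,s_0+1]$ and $\chi_0=1$ on $[s_0+2,\infty)$, while $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

The outer cut-off contributes at most
$$C\int_{\{s\leq\varrho\leq2s\}}e^{2\Phi}(u^2+|\nabla u|^2)$$
to the right-hand side. This tends to zero as $s\to\infty$, because $\Phi-\tau\varrho$ is bounded.
Letting first $s\to\infty$ and then $T\to\infty$, we obtain
\begin{align}\label{step}
\int_{\{\varrho\geq s_0+2\}}e^{2(\tau+\epsilon_0)\varrho}u^2\leq C(u)\,e^{2(\tau+\epsilon_0)(s_0+2)},
\end{align}
with $C(u)$ independent of $\tau$.
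By induction, (\ref{step}) holds for $\tau=0,\epsilon_0,2\epsilon_0,\ldots$.
Letting $\tau\to\infty$, we conclude that $u=0$ on $\{\varrho>s_0+2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
\emph{Eigenvalues.}
Eigenfunctions on $M$ are real analytic, so Proposition \ref{no-eigen} excludes positive eigenvalues.
An eigenfunction with eigenvalue $0$ would be constant, and $M$ has infinite volume.

\emph{Absolute continuity.}
The vector field $X$ is complete, since $|X|\leq CR$.
Its flow, acting on half-densities, is a unitary group $e^{s\cA}=e^{is\mathbf A}$ with $\mathbf A=-i\cA$.
This group preserves $C_c^\infty(M)$. It also preserves $W^{1,2}(M)$, because $B$ and $\nabla\dv X$ are bounded.
By (\ref{rellich}), $i[H,\mathbf A]$ is the bounded form
$$h_1(w)=2\int B(\nabla w,\nabla\bar w)+\mathrm{Re}\int\bar w\,\nabla w\cdot\nabla\dv X$$
on $W^{1,2}(M)$.

The second commutator is obtained by differentiating $h_1(e^{s\cA}w)$ at $s=0$.
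It is again a first order quadratic form. Its coefficients are contractions of $B$ and $\nabla\dv X$ with each other, and the tensors $\nabla_XB$ and $\nabla_X\nabla\dv X$.
We check that the last two are bounded.

By (\ref{hess}), (\ref{scale}) and (\ref{final}), near infinity we have
$$|\nabla_X\nabla\dv X|\leq CRv^2r^{-2}\leq C,\qquad|\nabla_Xdy|=v|A(X)|\leq CRv/r\leq C.$$
Using also (\ref{basic}), we find
\begin{align*}
\nabla_XA&=\nabla_ZA-Ky(\nabla^2v+vA^2)=O(1/r),\\
A(X,X)&=A(Z,Z)-2Ky\,Zv-K^2y^2vq=O(r),\\
X\varpi&=\gamma v\,Xy-A(X,X)=O(r).
\end{align*}
Since $\varpi=O(r)$ and $A=O(1/r)$, (\ref{hess}) shows that $\nabla_XB$ is bounded.

By (\ref{convex}), for every $\epsilon>0$ there is a compact set $M_\epsilon\subset M$ such that
$$h_1(w)\geq\|\nabla w\|^2-\epsilon\|w\|^2-C_\epsilon\int_{M_\epsilon}(|w|^2+|\nabla w|^2).$$
On the range of $1_I(H)$, the last term is a compact form, by elliptic regularity and Rellich's theorem.
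Taking $\epsilon<\min I$, we see that all hypotheses of Theorem \ref{thm-M} hold.
Thus $H$ is purely absolutely continuous and satisfies (\ref{LAP}).

\emph{Multiplicity.}
We represent $H$ as multiplication by $\lambda$ on a direct integral $\int_{(0,\infty)}^\oplus\mathcal H_\lambda\,d\lambda$, where $\mathcal H_\lambda=0$ is allowed.
Suppose that for some integer $k\geq0$ the set $\mathcal N=\{\lambda\mid\dim\mathcal H_\lambda\leq k\}$ has positive measure.
Let $\lambda_0>0$ be a density point of $\mathcal N$.

Fix a nonzero $b\in C_c^\infty(-1,1)$.
Given $J$, choose $a_1,\ldots,a_J\in C_c^\infty(\{1<|x|<2\})$ with disjoint supports, none of which vanishes identically on $\bC$.
For large $T$, let $\psi_j$ be the multiple of $e^{i\sqrt{\lambda_0}\,y}\chi_j$ with norm one in $L^2(M)$, where $\chi_j=a_j(x/T)b(y/T)$.
By (\ref{basic}),
$$(\Delta+\lambda_0)(e^{i\sqrt{\lambda_0}\,y}\chi_j)=e^{i\sqrt{\lambda_0}\,y}\bigl(\lambda_0v^2\chi_j+2i\sqrt{\lambda_0}\,\nabla y\cdot\nabla\chi_j+\Delta\chi_j\bigr).$$
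On the support of $\chi_j$ we have $v=O(T^{-1})$, by (\ref{decay}) and $\gamma>1$.
So, up to terms of order $T^{-2}$, the bracket equals $2i\sqrt{\lambda_0}\,T^{-1}a_j(x/T)b'(y/T)$.
Also $|Xy|\leq CT$ and $X\chi_j=O(1)$ there.
Since $T^{-1}M$ converges to the product $\bC\times\R$, there is $C_1$, independent of $J$, such that for $T\geq T(J)$
$$\|(H-\lambda_0)\psi_j\|\leq C_1/T,\qquad\|\mathbf A\psi_j\|\leq C_1T.$$

Let $I=[\lambda_0-2C_1/T,\lambda_0+2C_1/T]$. Then $\|1_I(H)\psi_j\|^2\geq3/4$.
The supports of the $\psi_j$ are disjoint, so $\|\mathbf A\psi\|\leq C_1T\|\psi\|$ on their span.
We apply (\ref{LAP}) on a fixed interval around $\lambda_0$.
It shows that, for almost every $\lambda\in I$, the Gram matrix of $\psi_1(\lambda),\ldots,\psi_J(\lambda)\in\mathcal H_\lambda$ has norm at most $C_2T$, with $C_2$ independent of $J$ and $T$.
Its rank is at most $k$ for $\lambda\in\mathcal N$.
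Integrating its trace over $I$, we get
$$\frac34J\leq C_2T\bigl(k|I|+J|I\setminus\mathcal N|\bigr)=4C_1C_2\Bigl(k+J\,\frac{|I\setminus\mathcal N|}{|I|}\Bigr).$$
Letting $T\to\infty$ gives $3J\leq16C_1C_2k$, which is false for large $J$.

Hence $\dim\mathcal H_\lambda=\infty$ for almost every $\lambda>0$.
The Laplacian of $\R^n$ has the same spectral representation, so the two operators are unitarily equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-2}]
Write $x=(x',x'')\in\R^m\times\R^m$.
The solution $f$ constructed in \cite{BDG} has the same sign as
$$f_1=(|x'|^2-|x''|^2)|x|^{2\alpha-2}$$
and satisfies $|f|\geq|f_1|$, for some $\alpha>1$.
Hence $\lambda^{-1}f(\lambda x)\to\pm\infty$ on the two sides of the Simons cone $\{|x'|=|x''|\}$.
For $m\geq4$ this cone is strictly stable and strictly minimizing (see \cite{HS}).
So (A) holds and Theorem \ref{main-1} applies.

For general $n\geq8$, take $M\times\R^{n-8}$, where $M$ is the graph over $\R^8$.
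Its Laplacian is $H\otimes1+1\otimes(-\Delta_{\R^{n-8}})$, which is unitarily equivalent to $-\Delta_{\R^n}$.
\end{proof}

\section{Remarks on the remaining cases}\label{sec-6}

The proof of Corollary \ref{main-2} shows that the conclusion of Theorem \ref{main-1} holds for $M\times\R^k$ whenever $M$ satisfies (A).
We do not know whether it holds for every entire minimal graph.

In Section \ref{sec-5}, assumption (A) enters only through the estimates established in the earlier sections.
There the two strictness conditions are used in Theorem \ref{thm-ES}, and in the construction of the decaying barriers of Lemma \ref{barriers}, which needs both $N>2$ and (\ref{leaf}).
If a leaf approached $\bC$ at the faster rate, these barriers would not exist, and our proof of Lemma \ref{key} would not apply.
If $\bC$ has a non-isolated singularity, the curvature of $M$ also concentrates away from the vertical axis, and we have no substitute for the function $F$.

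\end{document}
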